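\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emc}{\mathcal{E}}
\newcommand{\Fmc}{\mathcal{F}}
\newcommand{\Smc}{\mathcal{S}}
\numberwithin{equation}{section}

\begin{document}

\title{Large Deviations for General Queues with Reneging\\ and the Range of the Reneging Paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Atar, Budhiraja, Dupuis and Wu showed that, in the M/M/1+M queue with arrival rate at least the service rate, the decay rate of the probability of an atypical long run reneging count is unaffected by the customers' impatience. We determine how far this \emph{reneging paradox} extends. For the GI/GI/1+GI queue we prove a large deviations principle at every load, assuming only that interarrival and service times have finite means. The rate function is explicit and does not involve the patience distribution. For the many-server queue GI/GI/$n$+GI the paradox can fail. It holds for all service distributions if and only if the interarrival time $U$ makes $yEe^{-yU}/(1-Ee^{-yU})$ nondecreasing in $y>0$. Thus it is true for Poisson arrivals and false for Erlang arrivals of any order greater than one. For exponential patience we identify the many-server rate function in all cases.

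\medskip
\noindent\textbf{AMS subject classifications:} 60F10, 60K25, 60K05.

\medskip
\noindent\textbf{Keywords:} Reneging, many-server queue, large deviations, renewal processes, the reneging paradox
\end{abstract}

\section{Introduction.}

In a queue with impatient customers every arrival is eventually served or lost, and so the typical long run rate of reneging is fixed by the arrival and service rates. Atar, Budhiraja, Dupuis and Wu \cite{ABDW1} found that this insensitivity persists at the large deviations (LD) scale, and named it the reneging paradox. They considered the M/M/1+M queue with arrival rate $\lambda n$, service rate $\mu n$ and individual reneging rate $\theta$. Let $R^n(T)$ be the number of customers who renege by time $T$. Their main result, \cite[Theorem 2.3]{ABDW1}, states that if $\lambda\ge\mu$, and $n\to\infty$ and then $T\to\infty$, the cost of the event $R^n(T)\approx\gamma nT$ is asymptotic to $nTC(\gamma)$. Here
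\begin{equation}\label{eq:C}
C(\gamma)\doteq\lambda(1-z_\gamma^{-1})+\mu(1-z_\gamma)-\gamma\log z_\gamma,\qquad
z_\gamma\doteq\frac{\sqrt{\gamma^2+4\lambda\mu}-\gamma}{2\mu},
\end{equation}
which is free of $\theta$. The case $\lambda<\mu$ was left open, and an extension to M/M/$n$+M was outlined without proofs. In \cite{ABDW2} the same authors obtained bounds for the G/G/1+G and G/G/$n$+G models, by comparing them with the Markovian model through R\'enyi divergence. To our knowledge the exact decay rate has not been found for these models, and it has not been decided whether the paradox holds for them.

This paper settles the question for renewal arrivals and i.i.d.\ service and patience times. Theorem \ref{thm:single} gives a large deviations principle (LDP) for $R^n(T)/(nT)$ in the GI/GI/1+GI queue, and more generally with $o(n)$ servers. The load is arbitrary, no exponential moments or densities are required, and $n$ and $T$ may grow at any relative speed. The rate function $I$ is explicit and does not depend on the patience distribution. In the Markovian case with $\lambda<\mu$ it equals $\gamma\log(\mu/\lambda)$ up to $\gamma=\mu-\lambda$, and $C(\gamma)$ from there on.

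With $n$ servers the answer is different. Theorem \ref{thm:many} proves an LDP for every GI/GI/$n$+M queue, with a rate function $I_\theta$ given by a variational formula, and reduces the paradox for general patience to a property of this formula. Theorem \ref{thm:sharp} then characterizes the arrival processes for which the paradox holds whatever the service distribution. The Poisson process lies exactly on the boundary of this class. In particular the paradox holds for M/GI/$n$+GI. It also holds for GI/M/$n$+GI. But whenever the interarrival time has coefficient of variation less than one, there is a service distribution for which $I_\theta$ varies with $\theta$.

Here is a heuristic account of the failure. Let $n$ customers arrive per unit time at regular intervals, and let each service last $1$ or $3/2$ with equal probabilities. Suppose that a third of the customers are to renege. If the servers never idle, all of the $2n/3$ services per unit time must be long, which costs $\frac23n\log2$ per unit time. Now cut time into periods of length $3/2$, and require only that the services begun in the first third of each period be long. No server can then start twice in one period, so again a third of the customers are lost. If customers are very impatient, only about $n/2$ services begin in the first third of a period, and the cost is halved. Patient customers remove this advantage, because they form a backlog that keeps the servers busy. Time-periodic optimal fluctuations are known for currents in lattice gases \cite{BDGJL,BD}, and nearly periodic typical behavior was found for the overloaded G/D/$s$+GI queue in \cite{LW}.

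The proofs in \cite{ABDW1} go through a sample path LDP and the Euler--Lagrange equations. We use instead an exact change of measure, in which a customer in service is rewarded at a time-dependent rate $f$. The total reward is bounded by the number of servers times $\int f$, with equality if $f$ is supported on times when all servers are busy. The bound yields lower estimates. The case of equality, with a union bound over the possible busy sets, yields matching upper estimates. The cumulant function of a renewal process that we use is that of Glynn and Whitt \cite{GW}. Its composition with a transform of the service distribution, as in \eqref{eq:Phi} below, is familiar from the LD theory of infinite-server queues \cite{Glynn,BCL}, which was applied to steady state loss probabilities in \cite{BL}. Other related work treats the cumulative loss of a Brownian queue with a finite buffer \cite{ZG}, and the tail of the stationary queue length in models with reneging \cite{GML,WM}.

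One case remains incomplete. When the paradox fails and patience is not exponential, we obtain only upper and lower bounds on the decay rate (Remark \ref{rem:bounds}).

\subsection{Notation.}

We write $x^+=\max(x,0)$, $g^*$ for the Legendre transform of $g$, and $D(\cdot\|\cdot)$ for relative entropy. Unless stated otherwise, limits and $o(\cdot)$ terms refer to $n\wedge T\to\infty$. We say that \emph{the LDP holds with rate function $I$} if $I:\R_+\to[0,\infty]$ has compact level sets and, for every Borel set $B\subset\R_+$,
\[
-\inf_{B^\circ}I\le\liminf\frac1{nT}\log P\Big(\frac{R^n(T)}{nT}\in B\Big)\le\limsup\frac1{nT}\log P\Big(\frac{R^n(T)}{nT}\in B\Big)\le-\inf_{\bar B}I.
\]
This implies the same bounds for the iterated limits, in either order. Constants that do not depend on $n$ and $T$ are denoted by $c_1,c_2,\dots$

\section{Large Deviations for $GI/GI/N$ with Reneging.}

\subsection{State dynamics.}

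Let $U,V,Z$ be random variables with values in $(0,\infty)$ such that $EU=1/\lambda$ and $EV=1/\mu$ are finite. Let $\{U_k\},\{V_k\},\{Z_k\}$ be independent sequences of i.i.d.\ copies. The $n$th system has $N=N_n\le n$ servers, and we put $d\doteq N/n$. It receives $q_n$ customers at time $0$, where $\sup_nq_n/n<\infty$, and one customer at each of the times $(U_1+\dots+U_k)/n$. The counting process of the latter times is $A^n$. Customers are numbered in order of arrival. Customer $k$ arrives at time $t_k$, and has patience $Z_k$ and service time $dV_k$. Thus the total service capacity is $\mu n$. The choices $N=1$ and $N=n$ give the two scalings of \cite{ABDW1}.

Service is first come, first served. Customer $k$ is offered service at the first time $s_k\ge t_k$ at which fewer than $N$ of the earlier, non-reneging customers have yet to complete service. If $Z_k\le s_k-t_k$ the customer reneges at time $t_k+Z_k$, and otherwise occupies a server during $[s_k,s_k+dV_k)$. Note that $s_k$ is determined by the arrival times and $(Z_i,V_i)_{i<k}$, and that all servers are busy throughout $[t_k,s_k)$. A service time has no effect before the service begins. Hence the law of the system is unchanged if the $V_k$ are handed out in the order in which services start, or if each server draws from its own i.i.d.\ sequence.

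\subsection{Rate functions and the large deviation principles.}

For a positive random variable $X$ with finite mean, let
\[
\psi_X(\beta)\doteq\min\{y\in\R:Ee^{-yX}\le e^{-\beta}\},\qquad\beta\in\R.
\]
Define
\[
H(\alpha)\doteq\psi_U(\alpha)+\psi_V(-\alpha),\qquad J\doteq H^*,\qquad\gamma_0\doteq(\lambda-\mu)^+.
\]
By Jensen's inequality $\psi_X(\beta)\ge\beta/EX$, so $H(\alpha)\ge(\lambda-\mu)\alpha$ for all $\alpha$. Given $\Phi:\R_+\to\R_+$ with $\Phi(0)=0$ and $\Phi\ge H^+$, let
\begin{equation}\label{eq:IPhi}
I^\Phi(\gamma)\doteq\max\Big\{\sup_{\alpha\le0}[\alpha\gamma-H(\alpha)],\ \sup_{\alpha\ge0}[\alpha\gamma-\Phi(\alpha)]\Big\},\qquad\gamma\ge0.
\end{equation}
This is a convex function with compact level sets that vanishes at $\gamma_0$. It equals $J(\gamma)$ for $\gamma<\gamma_0$, and the second supremum for $\gamma\ge\gamma_0$. Put $I\doteq I^{H^+}$. If $\lambda\ge\mu$ then $I=J$ on $\R_+$. The law of $Z$ plays no part in $I$.

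\begin{theorem}\label{thm:single}
Suppose that $N_n/n\to0$, for instance that $N_n=1$. Then for all laws of $U$, $V$ and $Z$, the LDP holds with rate function $I$.
\end{theorem}

We turn to $N_n=n$. Let $\Fmc$ be the class of bounded measurable $f:\R_+\to\R_+$ with compact support. For $f\in\Fmc$, $\alpha\ge0$ and $\theta\in(0,\infty)$ define
\[
h_f(t)\doteq E\exp\int_t^{t+V}f(s)\,ds,\qquad
g_{f,\theta}(t)\doteq e^\alpha-\sup_{x\ge0}e^{-\theta x}\big(e^\alpha-h_f(t+x)\big)^+,
\]
and let $g_{f,\infty}\doteq e^\alpha\wedge h_f$. The functions $g_{f,\theta}$ take values in $[1,e^\alpha]$. For $\theta\in(0,\infty]$ let
\begin{equation}\label{eq:Phi}
\Phi_\theta(\alpha)\doteq\sup_{\tau>0,\ f\in\Fmc}\frac1\tau\Big\{\int_0^\tau\psi_U\big(\log g_{f,\theta}(t)\big)\,dt-\int_0^\infty f(t)\,dt\Big\},\qquad I_\theta\doteq I^{\Phi_\theta}.
\end{equation}
Proposition \ref{prop:Phi} shows that $\Phi_\theta\ge H^+$.

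\begin{theorem}\label{thm:many}
Suppose that $N_n=n$, and let the laws of $U$ and $V$ be arbitrary.
\begin{enumerate}[(a)]
\item If $Z$ is exponential with rate $\theta$, the LDP holds with rate function $I_\theta$. For each $\gamma$, $I_\theta(\gamma)$ is nonincreasing in $\theta$ and tends to $I(\gamma)$ as $\theta\downarrow0$.
\item If $\Phi_\infty=H^+$ on $\R_+$, the LDP holds with rate function $I$ for every law of $Z$. Otherwise there is $\gamma>\gamma_0$ such that $I_\theta(\gamma)<I(\gamma)$ for all large $\theta$, and so $\theta\mapsto I_\theta(\gamma)$ is not constant on $(0,\infty)$.
\end{enumerate}
\end{theorem}

Accordingly we say that \emph{the paradox holds for $(U,V)$} if the first alternative in (b) occurs, and that it \emph{fails} otherwise. Recall that $V$ is new worse than used (NWU) if $P(V>x+y)\ge P(V>x)P(V>y)$ for all $x,y\ge0$. Exponential laws and their mixtures are NWU.

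\begin{theorem}\label{thm:sharp}
Suppose that $N_n=n$.
\begin{enumerate}[(a)]
\item Fix the law of $U$. The paradox holds for $(U,V)$ for every law of $V$ if and only if
\begin{equation}\label{eq:cond}
y\mapsto\frac{y\,Ee^{-yU}}{1-Ee^{-yU}}\quad\text{is nondecreasing on }(0,\infty).
\end{equation}
If \eqref{eq:cond} is violated, the paradox fails for some $V$ that takes two values.
\item If $V$ is NWU, or constant, or has no finite exponential moment, the paradox holds for $(U,V)$ for every law of $U$.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
For Poisson arrivals the function in \eqref{eq:cond} is constant. If $U$ has a hazard rate, the function is the average of the hazard rate against the density proportional to $e^{-yx}P(U>x)$, and this density decreases stochastically as $y$ grows. So \eqref{eq:cond} holds whenever the hazard rate is nonincreasing. If $U$ has finite variance, the function equals $\lambda+\frac y2(\lambda^2\operatorname{Var}U-1)+o(y)$ as $y\downarrow0$. So \eqref{eq:cond} is violated whenever $\operatorname{Var}U<(EU)^2$. For gamma interarrival times, \eqref{eq:cond} therefore holds exactly when the shape parameter is at most $1$.
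\end{remark}

The case left open in \cite{ABDW1} is contained in the following corollary. As in that paper, $I^*_{\gamma,T}$ denotes the least cost of a path of the M/M/1+M model that starts from $x_0=\lim q_n/n$ and has total reneging $\gamma T$ on $[0,T]$.

\begin{corollary}\label{cor:MM}
Let $U$ and $V$ be exponential, and let $N_n=1$ or $N_n=n$. For all $\lambda,\mu$ and every law of $Z$, the LDP holds with
\[
I(\gamma)=\begin{cases}\gamma\log(\mu/\lambda),&0\le\gamma<\mu-\lambda,\\ C(\gamma),&\gamma\ge(\mu-\lambda)^+.\end{cases}
\]
Moreover, $I^*_{\gamma,T}/T\to I(\gamma)$ as $T\to\infty$, for all $\lambda,\mu$ and $\gamma\ge0$.
\end{corollary}

\section{Exponential Estimates.}

\subsection{Renewal processes.}

Let $X$ be positive with finite mean and law $\pi_X$, and let $S$ be the renewal counting process generated by copies $X_1,X_2,\dots$ of $X$. The function $\psi_X$ is finite and nondecreasing, $\psi_X(0)=0$, and $Ee^{-\psi_X(\beta)X}=e^{-\beta}$ for $\beta\ge0$. If $X$ is bounded, $\psi_X$ is smooth and $\psi_X'(0)=1/EX$. For $a>0$, let $j_X(a)$ be the infimum of $aD(\pi\|\pi_X)$ over laws $\pi$ with bounded support and mean $1/a$. Put $j_X(a)=\infty$ for $a\le0$. The next lemma is essentially known (cf.\ \cite{GW}). We include the proof because no moment conditions are imposed.

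\begin{lemma}\label{lem:ren}
\begin{enumerate}[(a)]
\item $\psi_X$ is convex, and $\psi_X^*$ is the lower semicontinuous envelope of $j_X$.
\item $\limsup_{t\to\infty}t^{-1}\log Ee^{\beta S(t)}\le\psi_X(\beta)$ for every $\beta\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $m(\pi)$ for the mean of $\pi$. The Gibbs variational formula and monotone convergence give $\log Ee^{-yX}=\sup_\pi\{-y\,m(\pi)-D(\pi\|\pi_X)\}$, with $\pi$ ranging over laws of bounded support. Since $j_X^*(\beta)=\sup_\pi(\beta-D(\pi\|\pi_X))/m(\pi)$, we have $j_X^*(\beta)\le y$ if and only if $Ee^{-yX}\le e^{-\beta}$. Thus $\psi_X=j_X^*$. Also $j_X(a)=a\,e(1/a)$, where $e(x)=\inf\{D(\pi\|\pi_X):m(\pi)=x\}$ is convex. Hence $j_X$ is convex, and (a) follows by duality.

(b) If $y>\psi_X(\beta)$ then $e^\beta Ee^{-yX}<1$. For $\beta\ge0$ we have $y>0$, and
$P(S(t)=k)\le P(X_1+\dots+X_k\le t)\le e^{yt}(Ee^{-yX})^k$.
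For $\beta<0$ there is nothing to prove if $\psi_X(\beta)=0$. Otherwise take $y<0$, and use
$P(S(t)=k)\le P(X_1+\dots+X_{k+1}>t)\le e^{yt}(Ee^{-yX})^{k+1}$.
In both cases, multiplying by $e^{\beta k}$ and summing gives $Ee^{\beta S(t)}=O(e^{yt})$.
\end{proof}

Given $\delta>0$, we call $((j-1)\delta,j\delta]$ \emph{slot $j$}, and put $A_j\doteq A^n(j\delta)-A^n((j-1)\delta)$.

\begin{lemma}\label{lem:arr}
Fix $\alpha>0$.
\begin{enumerate}[(a)]
\item For each $\delta>0$ there are $\eps_n\to0$ such that, for all $m$ and all $\beta_1,\dots,\beta_m\in[0,\alpha]$,
\[
\log E\exp\sum_{j\le m}\beta_jA_j\le n\delta\sum_{j\le m}\big(\psi_U(\beta_j)+\eps_n\big).
\]
\item Uniformly over functions $\beta:\R_+\to[0,\alpha]$ with a given Lipschitz constant,
\[
\log E\exp\int_{(0,T]}\beta\,dA^n\ge n\int_0^T\psi_U(\beta(t))\,dt-o(nT).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given the arrivals up to time $(j-1)\delta$, $A_j$ is stochastically smaller than $1+A^n(\delta)$. Now apply Lemma \ref{lem:ren}(b). That bound is uniform in $\beta\in[0,\alpha]$, since both sides are monotone in $\beta$ and $\psi_U$ is continuous.

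(b) Put $a_k=(U_1+\dots+U_k)/n$, $y(t)=\psi_U(\beta(t))$ and $\sigma=A^n(T)+1$. Under $\tilde P$, let $U_k$ have conditional density $u\mapsto\exp\{\beta(a_{k-1})-y(a_{k-1})u\}$ with respect to the law of $U$, given $U_1,\dots,U_{k-1}$. This density lies between $e^{-\psi_U(\alpha)u}$ and $e^\alpha$. So the conditional mean of $U_k\wedge1$ is at least some $c_1>0$, and $c_1\tilde E\sigma\le\tilde E\sum_{k\le\sigma}(U_k\wedge1)\le nT+1$. Changing measure up to the stopping time $\sigma$,
\[
e^{\beta(0)}E\exp\int_{(0,T]}\beta\,dA^n=\tilde E\exp\sum_{k\le\sigma}y(a_{k-1})U_k.
\]
Since $y$ is nonnegative, bounded and Lipschitz, the sum on the right is at least
$n\int_0^Ty\,dt-c_2\sum_{k\le\sigma}U_k(1\wedge U_k/n)$.
The $\tilde P$-mean of the last sum is at most $e^\alpha\,\tilde E\sigma\,E[U(1\wedge U/n)]=o(nT)$. Jensen's inequality completes the proof.
\end{proof}

\subsection{The eventual reneging count.}

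Let $L(T)$ be the number of customers who arrive by time $T$ and renege at some time. Let $Q(T)$ be the number of $k$ with $t_k\le T<t_k+Z_k$. Then $0\le L(T)-R^n(T)\le Q(T)$. Put
\[
\bar L\doteq\frac{L(T)}{nT},\qquad\Lambda_{n,T}(\alpha)\doteq\frac1{nT}\log Ee^{\alpha L(T)},\qquad\bar\Lambda(\alpha)\doteq\limsup\Lambda_{n,T}(\alpha).
\]

\begin{lemma}\label{lem:Q}
For every $b>0$, $\log Ee^{bQ(T)}=o(nT)$. For every $\alpha<0$, $\bar\Lambda(\alpha)\le H(\alpha)$.
\end{lemma}

\begin{proof}
Fix $x>0$. For $T>x$, $Q(T)$ is at most $q_n+A^n(T)-A^n(T-x)$ plus the number of customers arriving in $(0,T]$ with $Z_k>x$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:ren}(b),
\[
\limsup\frac1{nT}\log Ee^{bQ(T)}\le\tfrac12\psi_U\big(\log[1+e^{2b}P(Z>x)]\big),
\]
and this tends to $0$ as $x\to\infty$.

Let $K(T)$ be the number of services begun by time $T$, so that $L(T)\ge A^n(T)-K(T)-Q(T)$. Give each server its own sequence of service times. Then $K(T)\le\sum_{i\le N}(1+S_i(T/d))$, where the $S_i$ are renewal processes generated by $V$, independent of each other and of $A^n$. Since $T/d\to\infty$ and $NT/d=nT$, H\"older's inequality and Lemma \ref{lem:ren}(b) give $\bar\Lambda(\alpha)\le H(p\alpha)/p$ for every $p>1$. Let $p\downarrow1$.
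\end{proof}

By the first statement, $\bar L$ and $R^n(T)/(nT)$ are exponentially equivalent at speed $nT$. It therefore suffices to prove each LDP for $\bar L$ (\cite[Theorem 4.2.13]{DZ}). Since $L$ is nondecreasing, we may restrict $T$ to multiples of a fixed number when estimating $\Lambda_{n,T}$.

\subsection{A change of measure.}

Fix $\alpha>0$ and a bounded measurable $\phi:\R_+\times(0,\infty)\to\R_+$. Define
\[
h(s)\doteq Ee^{\phi(s,V)},\qquad G(t,s)\doteq e^\alpha P(Z\le s-t)+h(s)P(Z>s-t).
\]
Let $\Sigma$ be the sum of $\phi(s_k,V_k)$ over the customers who arrive by time $T$ and do not renege.

\begin{lemma}\label{lem:com}
We have
\begin{equation}\label{eq:id}
E\Big[e^{\alpha L(T)+\Sigma}\prod_{k:\,t_k\le T}G(t_k,s_k)^{-1}\,\Big|\,A^n\Big]=1.
\end{equation}
Suppose that $h\le e^\alpha$, $T=m\delta$ and $\beta_1,\dots,\beta_m\in[0,\alpha]$. Let $\Emc$ be an event on which $\Sigma\ge b$, and $G(t_k,s_k)\le e^{\beta_j}$ whenever $t_k$ lies in slot $j\le m$. Then
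\begin{equation}\label{eq:use}
\log E[e^{\alpha L(T)};\Emc]\le\alpha q_n-b+n\delta\sum_{j\le m}\big(\psi_U(\beta_j)+\eps_n\big).
\end{equation}
\end{lemma}

\begin{proof}
Customer $k$ contributes to $e^{\alpha L(T)+\Sigma}$ the factor $e^\alpha$ if $Z_k\le s_k-t_k$, and $e^{\phi(s_k,V_k)}$ otherwise. Given $A^n$ and $(Z_i,V_i)_{i<k}$, this factor has mean $G(t_k,s_k)$. Successive conditioning gives \eqref{eq:id}. On $\Emc$, $e^{\alpha L(T)}$ is at most the integrand in \eqref{eq:id} times $\exp\{\alpha q_n-b+\sum_j\beta_jA_j\}$. So \eqref{eq:use} follows from Lemma \ref{lem:arr}(a).
\end{proof}

Throughout the rest of the paper, for $\alpha>0$ we write
\[
\kappa\doteq-\psi_V(-\alpha)=\max\{y\ge0:Ee^{yV}\le e^\alpha\},\qquad\text{so that}\quad H(\alpha)=\psi_U(\alpha)-\kappa.
\]

\section{Proof of Theorem \ref{thm:single}.}

The estimates in this section are stated so that they apply to $N_n=n$ as well.

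\subsection{Proof of the upper bound.}

The following bound is effective when patience times are long compared with service times.

\begin{proposition}\label{prop:long}
Let $\alpha,\delta>0$, let $M\ge2$ be an integer, and suppose that $d\le\bar d$ for all large $n$. Then
\[
\bar\Lambda(\alpha)\le H^+(\alpha)+\frac{2\psi_U(\alpha)}{\log M}+\psi_U(\eps),\qquad
\eps\doteq E[e^{\kappa V};V>\delta/\bar d]+e^\alpha P(Z\le(M+1)\delta).
\]
\end{proposition}

\begin{proof}
Let $T=m\delta$. For $F\subset\{1,\dots,m\}$, let $\Emc_F$ be the event that $F$ is the set of $j\le m$ such that all servers are busy throughout slot $j$. Let $r_\ell$ be the number of maximal runs of consecutive integers in $F$ of length at least $\ell$. Since $\sum_\ell r_\ell\le m$ and $\sum_{\ell\le M}1/\ell>\log M$, there is $\ell\le M$ with $\ell r_\ell\le m/\log M$. Fix such an $\ell$, and let $F'$ be the union of these $r_\ell$ runs. Let $F''$ be the set of $j\le m$ such that $j>m-M$ or $\{j,\dots,j+\ell+1\}$ meets $F'$. Then
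\[
|F''|\le|F'|+(\ell+1)r_\ell+M\le|F'|+2m/\log M+M.
\]

Let $f$ equal $\kappa/d$ on the slots in $F'$ and $0$ elsewhere, and take $\phi(s,v)=\int_s^{s+dv}f$. Then $h\le Ee^{\kappa V}\le e^\alpha$. On $\Emc_F$ all servers are busy wherever $f>0$, so $\Sigma=N\int f=\kappa n\delta|F'|$.

On $\Emc_F$, consider a customer $k$ who arrives in a slot $j\le m$ outside $F''$. We must have $s_k\le(j+\ell)\delta$, because otherwise $j+1,\dots,j+\ell$ would belong to $F$, and hence to $F'$. Consequently $s_k-t_k\le(M+1)\delta$, and $f$ vanishes on $[s_k,s_k+\delta]$. This gives $h(s_k)\le1+E[e^{\kappa V};dV>\delta]$ and $G(t_k,s_k)\le1+\eps\le e^\eps$. Apply \eqref{eq:use} with $\beta_j=\alpha$ on $F''$ and $\beta_j=\alpha\wedge\eps$ elsewhere, to get
\[
\log E[e^{\alpha L(T)};\Emc_F]\le\alpha q_n+n\delta\Big\{H(\alpha)|F'|+\psi_U(\alpha)\Big(\frac{2m}{\log M}+M\Big)+m\psi_U(\eps)+m\eps_n\Big\}.
\]
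There are $2^m=e^{o(nT)}$ sets $F$, and the result follows by summing over them.
\end{proof}

If $N_n/n\to0$, we may let $\bar d\to0$, then $\delta\to0$, and then $M\to\infty$. This gives
\begin{equation}\label{eq:upsingle}
\bar\Lambda(\alpha)\le H^+(\alpha),\qquad\alpha>0.
\end{equation}

\subsection{Proof of the lower bound.}

\begin{lemma}\label{lem:low}
Fix $\{N_n\}$, $\{q_n\}$ and the law of $Z$. Suppose that, for all laws of $U$ and $V$,
\begin{equation}\label{eq:hyp}
\bar\Lambda(\alpha)\le H^+(\alpha)+o(\alpha)\quad\text{as }\alpha\downarrow0.
\end{equation}
Then for all laws of $U$ and $V$, and all $\eps>0$,
\begin{align}
\liminf\frac1{nT}\log P(|\bar L-x^+|<\eps)&\ge-J(x),\qquad x\in\R,\label{eq:local}\\
\liminf\frac1{nT}\log P(\bar L>\gamma-\eps)&\ge-I(\gamma),\qquad\gamma>\gamma_0.\label{eq:tail}
\end{align}
\end{lemma}

\begin{proof}
If $U$ and $V$ are bounded, $H$ is differentiable at $0$ with derivative $\lambda-\mu$. Then \eqref{eq:hyp}, Lemma \ref{lem:Q} and Chernoff's bound show that $\bar L\to(\lambda-\mu)^+$ in probability.

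Now let $U,V$ be general and $J(x)<\infty$. As $\psi_U$ and $\psi_V$ are finite and convex,
$J(x)=\min\{\psi_U^*(a)+\psi_V^*(s):a-s=x\}$ (see \cite[Theorem 16.4]{Rock}).
Fix $\eta>0$. By Lemma \ref{lem:ren}(a) there are laws $\pi_1,\pi_2$ of bounded support, with means $1/a$ and $1/s$, such that
\[
|a-s-x|<\eps/2,\qquad aD_1+sD_2\le J(x)+\eta,
\]
where $D_1=D(\pi_1\|\pi_U)$ and $D_2=D(\pi_2\|\pi_V)$. Hand out the service times in the order in which services start. For $\eta'>0$ put $k_1=\lceil(a+\eta')nT\rceil$ and $k_2=\lceil(s+\eta')nT\rceil$. Let $\Emc$ be the event that $|\bar L-(a-s)^+|<\eps/2$, that $A^n(T)<k_1$, and that at most $k_2$ of the customers who arrive by time $T$ are served.

In the system with interarrival law $\pi_1$ and service law $\pi_2$, the number served is $q_n+A^n(T)-L(T)=(a\wedge s+o(1))nT$ in probability, by the first paragraph. So $\Emc$ has probability tending to one in that system. But $\Emc$ is determined by $U_1,\dots,U_{k_1}$, $V_1,\dots,V_{k_2}$ and the patience times. Hence $\tilde P(\Emc)\to1$ also for the measure $\tilde P$ under which only these $U_k$ and $V_k$ are given the laws $\pi_1$ and $\pi_2$. The entropy inequality yields
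\[
\log P(\Emc)\ge-\frac{k_1D_1+k_2D_2+\log2}{\tilde P(\Emc)}.
\]
Letting $\eta'\to0$ and then $\eta\to0$ proves \eqref{eq:local}.

Let $\gamma>\gamma_0$ and $I(\gamma)<\infty$. Since $H^+=\max_{p\in[0,1]}pH$, the minimax theorem gives
\[
I(\gamma)=\min_{p\in[0,1]}\sup_{\alpha\ge0}[\alpha\gamma-pH(\alpha)].
\]
The minimizer $p$ is positive. As $\gamma/p\ge\lambda-\mu$, the supremum equals $pJ(\gamma/p)$. Now \eqref{eq:tail} follows from $L(T)\ge L(pT)$ and \eqref{eq:local}, applied with horizon $pT$ and $x=\gamma/p$.
\end{proof}

\begin{lemma}\label{lem:ldp}
Let $\Phi$ be as in \eqref{eq:IPhi}, and suppose that $\bar\Lambda\le\Phi$ on $(0,\infty)$. Then the LD upper bound holds with $I^\Phi$. Suppose also that $\Phi(\alpha)=H^+(\alpha)+o(\alpha)$ as $\alpha\downarrow0$, that \eqref{eq:local} holds, and that \eqref{eq:tail} holds with $I^\Phi$ in place of $I$. Then the LDP holds with rate function $I^\Phi$.
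\end{lemma}

\begin{proof}
By Chernoff's bound and Lemma \ref{lem:Q}, the decay rate of $P(\bar L\ge\gamma)$ for $\gamma\ge\gamma_0$, and of $P(\bar L\le\gamma)$ for $\gamma<\gamma_0$, is at least $I^\Phi(\gamma)$. Since $I^\Phi(\gamma_0)=0$, this gives the upper bound for closed sets.

It remains to show that $\liminf(nT)^{-1}\log P(|\bar L-\gamma|<\eps)\ge-I^\Phi(\gamma)$. For $\gamma<\gamma_0$ use \eqref{eq:local} with $x=\gamma$. For $\gamma=\gamma_0$ use it with $x=\lambda-\mu$, where $J$ vanishes. Let $\gamma>\gamma_0$. If $I^\Phi(\gamma)=0$, then $\alpha\gamma\le H^+(\alpha)+o(\alpha)$ as $\alpha\downarrow0$, so $H'(0+)\ge\gamma$. Then $H(\alpha)\ge\alpha\gamma$ for all $\alpha\in\R$, that is, $J(\gamma)=0$, and \eqref{eq:local} applies again. If $0<I^\Phi(\gamma)<\infty$, convexity gives $I^\Phi(\gamma+\eps)>I^\Phi(\gamma)$. So $P(\bar L\ge\gamma+\eps)$ is negligible compared with $P(\bar L>\gamma-\eps)$, and the tail bound gives the claim.
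\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:single}.}
The bound \eqref{eq:upsingle} holds for all laws of $U$ and $V$. Apply Lemma \ref{lem:low}, and then Lemma \ref{lem:ldp} with $\Phi=H^+$. \hfill\qed

\section{Properties of the Variational Problem.}

This section compares $\Phi_\theta$ with $H^+$. The next lemma says that a weight $h_f$ cannot be produced more cheaply by an oscillating $f$ than by the constant $\kappa$, provided the weight is measured on a suitable scale.

\begin{lemma}\label{lem:key}
Let $\alpha>0$, $f\in\Fmc$ and $\beta(t)\doteq\alpha\wedge\log h_f(t)$. Then
\begin{equation}\label{eq:key1}
\kappa\int_0^\infty\frac{e^{\beta(t)}-1}{e^\alpha-1}\,dt\le\int_0^\infty f(t)\,dt.
\end{equation}
If $V$ is NWU or constant, then moreover
\begin{equation}\label{eq:key2}
\kappa\int_0^\infty\frac{\beta(t)}{\alpha}\,dt\le\int_0^\infty f(t)\,dt.
\end{equation}
\end{lemma}

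\begin{proof}
We may assume that $\kappa>0$. Put $\rho=Ee^{\kappa V}\in(1,e^\alpha]$, $h=h_f$ and $u(t)=\exp\int_0^tf$. Then $u$ is bounded and nondecreasing, and $Eu(t+V)=h(t)u(t)$. Define
\[
w(t)\doteq\kappa\,E\int_t^{t+V}e^{\kappa(t+V-y)}u(y)\,dy.
\]
Thus $w(t)=\int u(t+x)\,\pi(dx)$ for the measure $\pi$ on $(0,\infty)$ with
$\pi(x,\infty)=E[e^{\kappa(V-x)}-1;V>x]$, whose total mass is $\rho-1$.
Hence $w\ge(\rho-1)u$, with equality beyond the support of $f$. It follows that
\begin{equation}\label{eq:w1}
\int_0^\infty\frac{w'}{w}\,dt=\log\frac{w(\infty)}{w(0)}\le\log\frac{u(\infty)}{u(0)}=\int_0^\infty f\,dt.
\end{equation}
Differentiating under the expectation gives
\begin{equation}\label{eq:w2}
\frac{w'}{\kappa w}=1-(\rho-h)\frac uw.
\end{equation}
Where $h\ge\rho$, the right side is at least $1$. Where $h<\rho$, it is at least
\[
1-\frac{\rho-h}{\rho-1}=\frac{h-1}{\rho-1}\ge\frac{e^\beta-1}{e^\alpha-1}.
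\]
Together with \eqref{eq:w1} this proves \eqref{eq:key1}.

If $V$ is NWU, then $\pi(x,\infty)=\int_0^\infty\kappa e^{\kappa y}P(V>x+y)\,dy\ge(\rho-1)P(V>x)$. As $u$ is nondecreasing, this gives $w\ge(\rho-1)hu$. So where $h<\rho$, the right side of \eqref{eq:w2} is at least
\[
1-\frac{\rho-h}{(\rho-1)h}=\frac{1-1/h}{1-1/\rho}\ge\frac{\log h}{\log\rho}\ge\frac\beta\alpha,
\]
by concavity of $1-e^{-x}$. This proves \eqref{eq:key2} for NWU laws. If $V$ equals a constant $v$, then $\kappa=\alpha/v$ and $\int\log h\le v\int f$, which gives \eqref{eq:key2} directly.
\end{proof}

The substitution $y=\psi_U(\beta)$ shows that \eqref{eq:cond} is equivalent to
\begin{equation}\label{eq:cond2}
\beta\mapsto\frac{\psi_U(\beta)}{e^\beta-1}\quad\text{is nondecreasing on }(0,\infty).
\end{equation}

\begin{proposition}\label{prop:Phi}
\begin{enumerate}[(a)]
\item $H^+\le\Phi_\theta\le\psi_U$ on $\R_+$, and $\Phi_\theta$ increases to $\Phi_\infty$ as $\theta\uparrow\infty$.
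\item $\Phi_\infty(\alpha)\le H^+(\alpha)+O(\alpha^2)$ as $\alpha\downarrow0$.
\item $\Phi_\infty=H^+$ if \eqref{eq:cond2} holds, or if $V$ is as in Theorem \ref{thm:sharp}(b).
\item If \eqref{eq:cond2} is violated, there are a two-valued $V$ and $\alpha>0$ with $\Phi_\infty(\alpha)>H^+(\alpha)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The bound $\Phi_\theta\le\psi_U$ is clear. Since $h_f$ is continuous, $g_{f,\theta}\uparrow g_{f,\infty}$ as $\theta\uparrow\infty$, and so $\Phi_\theta\uparrow\Phi_\infty$. Taking $f=0$ gives $\Phi_\theta\ge0$. If $\kappa'>\kappa$, there is $v<\infty$ with $Ee^{\kappa'(V\wedge v)}\ge e^\alpha$. For $f=\kappa'1_{[0,\tau+v]}$ we have $h_f\ge e^\alpha$ on $[0,\tau]$, and thus $g_{f,\theta}(t)\ge e^\alpha(1-e^{-\theta(\tau-t)})$ there. Letting $\tau\to\infty$ gives $\Phi_\theta(\alpha)\ge\psi_U(\alpha)-\kappa'$.

(b), (c) Let $b(t)\in[0,1]$ be the integrand on the left side of \eqref{eq:key1}, or of \eqref{eq:key2} when that inequality holds. If $c$ is a constant with $\psi_U(\beta(t))\le c\,b(t)$ for all $f$ and $t$, then
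\[
\int_0^\tau\psi_U(\beta(t))\,dt-\int_0^\infty f\,dt\le(c-\kappa)\int_0^\tau b\,dt\le\tau(c-\kappa)^+,
\]
and so $\Phi_\infty(\alpha)\le(c-\kappa)^+$. By convexity, $\psi_U(\beta)\le\psi_U(\alpha)\beta/\alpha\le\psi_U(\alpha)(e^\beta-1)/\alpha$ for $\beta\in[0,\alpha]$. Hence with \eqref{eq:key1} we can always take $c=\psi_U(\alpha)(e^\alpha-1)/\alpha=\psi_U(\alpha)+O(\alpha^2)$, which proves (b). We can take $c=\psi_U(\alpha)$ with \eqref{eq:key1} if \eqref{eq:cond2} holds, and with \eqref{eq:key2} if $V$ is NWU or constant. If $V$ has no exponential moment, then $\kappa=0$ and (a) suffices.

(d) Take $f=(\alpha/\eta)1_{[\tau,\tau+\eta]}$ in \eqref{eq:Phi} and let $\eta\downarrow0$. For any $V$ and $\tau$ this gives
\begin{equation}\label{eq:spike}
\tau\Phi_\infty(\alpha)\ge\int_0^\tau\psi_U\big(\log[1+(e^\alpha-1)P(V>x)]\big)\,dx-\alpha.
\end{equation}
If \eqref{eq:cond2} is violated, there are $0<\beta<\alpha$ such that
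\[
\psi_U(\beta)>p\,\psi_U(\alpha),\qquad p\doteq\frac{e^\beta-1}{e^\alpha-1}\in(0,1).
\]
Put $y=\psi_U(\alpha)>0$. For small $\eps>0$, let $V$ equal $a+\eps$ with probability $p$ and $a$ otherwise, where $a>0$ is defined by
\[
ay=\alpha-\log(1-p+pe^{y\eps})=\alpha-py\eps+O(\eps^2).
\]
Then $Ee^{yV}=e^\alpha$, so $\kappa=y$ and $H(\alpha)=0$. On the other hand, \eqref{eq:spike} with $\tau=a+\eps$ gives
\[
\tau\Phi_\infty(\alpha)\ge ay+\eps\psi_U(\beta)-\alpha=\eps\big(\psi_U(\beta)-p\,\psi_U(\alpha)\big)+O(\eps^2),
\]
which is positive for small $\eps$.
\end{proof}

\begin{remark}\rm
The queue constructed in (d) is underloaded, but failure also occurs when $\lambda>\mu$. In the example of the Introduction, $U=1$ and $V$ is uniform on $\{1,3/2\}$, so $\lambda=1$ and $\mu=4/5$. By \eqref{eq:spike} with $\tau=3/2$,
\[
\Phi_\infty(\alpha)\ge\tfrac13\log\tfrac{1+e^\alpha}2\ge\tfrac13\alpha-\tfrac13\log2,
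\]
whereas $H(\alpha)=\frac13\alpha-\frac23\log2+o(1)$ as $\alpha\to\infty$. For a fixed large $\alpha$, the strict inequality persists when $U$ is replaced by an Erlang variable of mean $1$ and high order.
\end{remark}

\section{Multi-Server Queue.}

Throughout this section $N_n=n$, so that $d=1$, except in the proof of Corollary \ref{cor:MM}.

\subsection{Upper bound on exponential moments.}

\begin{proposition}\label{prop:up}
Let $\alpha>0$. For every law of $Z$, $\bar\Lambda(\alpha)\le\Phi_\infty(\alpha)$. If $Z$ is exponential with rate $\theta$, then $\bar\Lambda(\alpha)\le\Phi_\theta(\alpha)$.
\end{proposition}

\begin{proof}
We prove both statements together, putting $\theta=\infty$ for the first. Fix $\delta\in(0,1)$, and let $T=m\delta$, $W=\lceil V/\delta\rceil$ and $r=e^{-\theta\delta}\in[0,1)$. With the convention $0^0=1$, in both cases
\begin{equation}\label{eq:Z}
P(Z>(i+1)\delta)\ge r^iP(Z>\delta),\qquad i\ge0.
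\end{equation}
For $F\subset\{1,\dots,m-1\}$, let $\Emc_F$ be the event that $F$ is the set of $j\in\{1,\dots,m-1\}$ such that all servers are busy at time $j\delta$.

\emph{Step 1: weights adapted to $F$.}
We define $u_j$ and $h_j$, $j\ge1$, subject to the relation $h_ju_j=Eu_{j+W}$, and write $y_j=e^\alpha-h_j$. Put $u_j=h_j=1$ for $j>m$, and $u_m=e^{-\alpha}$, $h_m=e^\alpha$. For $j<m$ proceed backwards, setting
\[
u_j=u_{j+1}\quad\text{if }j\notin F,\qquad\qquad y_j=ry_{j+1}\quad\text{if }j\in F.
\]
In each case the relation determines the other quantity. We claim that $u_j\le u_{j+1}$ and $1\le h_j\le e^\alpha$ for all $j$. If this holds for indices above $j$, then $u_{j+1}\le h_ju_j\le h_{j+1}u_{j+1}$. For $j\notin F$ this gives $1\le h_j\le h_{j+1}$. For $j\in F$ we have $h_{j+1}\le h_j\le e^\alpha$, and it gives $u_j\le u_{j+1}$. The claim follows, and we also see that
\begin{equation}\label{eq:y}
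y_j\ge r^{i-j}y_i,\qquad j\le i\le m.
\end{equation}
Put $\nu_j=\log(u_{j+1}/u_j)\ge0$ and $|\nu|=\sum_j\nu_j$. Then $\nu_m=\alpha$, and $\nu_j=0$ off $F\cup\{m\}$.

\emph{Step 2: the estimate on $\Emc_F$.}
For $s$ in slot $i$ (counting $s=0$ in slot $1$), let
\[
\phi(s,v)=\nu_i+\dots+\nu_{i+\lceil v/\delta\rceil-1},
\]
so that $h(s)=h_i\le e^\alpha$. A service of length $v$ that starts in slot $i$ can be in progress at time $j\delta$ only if $i\le j<i+\lceil v/\delta\rceil$. Hence $\Sigma\ge n\sum_{j\in F}\nu_j=n(|\nu|-\alpha)$ on $\Emc_F$.

On $\Emc_F$, let customer $k$ arrive in slot $j\le m$, and let $s_k$ lie in slot $i$. All servers are busy on $[t_k,s_k)$, so $j,\dots,(i\wedge m)-1$ belong to $F$. If $i\ge m$, then $y_j=r^{m-j}y_m=0$ and $G(t_k,s_k)\le e^\alpha=h_j$. If $i<m$, then $y_j=r^{i-j}y_i$, and by \eqref{eq:Z}
\[
G(t_k,s_k)=e^\alpha-P(Z>x)\big|_{x=s_k-t_k}\,y_i\le e^\alpha-P(Z>\delta)y_j\le h_j+e^\alpha P(Z\le\delta).
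\]
Below, $\eta_1,\eta_2,\dots$ denote quantities that do not depend on $n$, $m$ or $F$ and that tend to $0$ with $\delta$. Since $\psi_U$ is Lipschitz on $[0,\alpha]$, \eqref{eq:use} gives
\begin{equation}\label{eq:step2}
\log E[e^{\alpha L(T)};\Emc_F]\le\alpha(q_n+n)+n\Big\{\delta\sum_{j\le m}\psi_U(\log h_j)-|\nu|\Big\}+nT(\eta_1+\eps_n).
\end{equation}

\emph{Step 3: passage to continuous time.}
Let $\delta'=\delta/(1+\sqrt\delta)$ and $\Delta_j=((j-1)\delta',j\delta']$. Let $f=\nu_j/\delta'$ on $\Delta_{j+1}$ for $1\le j\le m$, and $f=0$ elsewhere. Then $\int f=|\nu|$, and $u(t)=u_1\exp\int_0^tf$ satisfies $u(j\delta')=u_j$. If $V\ge2\sqrt\delta$, then $V/\delta'\ge V/\delta+2>W+1$. So for $t\in\Delta_j$,
\[
h_f(t)=\frac{Eu(t+V)}{u(t)}\ge\frac{E[u_{j+W};V\ge2\sqrt\delta]}{u_j}\ge P(V\ge2\sqrt\delta)\,h_j\ge h_j-\eta_2.
\]
The second inequality holds because $u_{j+W}$ and the indicator are both nondecreasing functions of $V$. In particular $g_{f,\infty}\ge h_j-\eta_2$ on $\Delta_j$.

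Suppose that $\theta<\infty$, $t\in\Delta_j$ and $t+x\in\Delta_i$, with $j\le i\le m$. Then $(i-j)\delta\le(1+\sqrt\delta)x+\delta$, and so
\[
e^{-\theta x}-r^{i-j}\le e^{-\theta x}\theta(\sqrt\delta\,x+\delta)\le\sqrt\delta+\theta\delta.
\]
By \eqref{eq:y} it follows that $e^{-\theta x}(e^\alpha-h_f(t+x))^+\le e^{-\theta x}y_i+\eta_2\le y_j+\eta_3$. If instead $t+x>m\delta'$, the left side is at most $e^{\alpha-\theta(m\delta'-t)}$. Therefore
\[
g_{f,\theta}(t)\ge h_j-\eta_3-e^{\alpha-\theta(m\delta'-t)},\qquad t\in\Delta_j,\ j\le m.
\]
The function $\psi_U\circ\log$ is nondecreasing and Lipschitz on $[1,e^\alpha]$. So for finite or infinite $\theta$, \eqref{eq:Phi} with $\tau=m\delta'$ gives
\[
\delta\sum_{j\le m}\psi_U(\log h_j)-|\nu|\le T\Phi_\theta(\alpha)+T\eta_4+c_1.
\]
Insert this in \eqref{eq:step2} and sum over the $2^{m-1}$ sets $F$. We obtain $\bar\Lambda(\alpha)\le\Phi_\theta(\alpha)+\eta_1+\eta_4$, and it remains to let $\delta\to0$.
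\end{proof}

Propositions \ref{prop:up} and \ref{prop:Phi}(b) verify \eqref{eq:hyp}. Hence \eqref{eq:local} and \eqref{eq:tail} hold for $N_n=n$, for every law of $Z$.

\begin{remark}\label{rem:bounds}\rm
For an arbitrary GI/GI/$n$+GI queue we have now proved the LD upper bound with $I_\infty$, by Lemma \ref{lem:ldp}, and the lower bounds \eqref{eq:local} and \eqref{eq:tail}. As $I_\infty=I=J$ on $[0,\gamma_0)$, patience can affect only atypically large reneging counts.
\end{remark}

\subsection{Exponential patience.}

In this subsection $Z$ is exponential with rate $\theta$.

\begin{proposition}\label{prop:lim}
For every $\alpha>0$, $\Lambda_{n,T}(\alpha)\to\Phi_\theta(\alpha)$. In particular $\Phi_\theta$ is convex.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:up}, only the lower bound is needed. Fix $\tau>0$ and $f\in\Fmc$, extend $f$ by zero to $\R$, and let $T=m\tau$. Put $\hat f=\sum_{i=0}^{m-1}f(\cdot-i\tau)$ and $g=g_{\hat f,\theta}$. Since $g_{f,\theta}$ is monotone in $f$, we have $g(i\tau+t)\ge g_{f,\theta}(t)$ for $t\ge0$ and $i<m$. The function $\hat f$ is bounded uniformly in $m$. So $\log h_{\hat f}$, and with it $\log g$, has a Lipschitz constant that does not depend on $m$.

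Use Lemma \ref{lem:com} with $\phi(s,v)=\int_s^{s+v}\hat f$. At most $n$ services are in progress at any time, so $\Sigma\le n\int\hat f=nm\int f$. Also, for $s\ge t$,
\[
G(t,s)=e^\alpha-e^{-\theta(s-t)}\big(e^\alpha-h_{\hat f}(s)\big)\ge g(t)\ge1.
\]
Thus \eqref{eq:id} gives
\[
E[e^{\alpha L(T)}\mid A^n]\ge\exp\Big\{\int_{(0,T]}\log g\,dA^n-nm\int f\Big\}.
\]
By Lemma \ref{lem:arr}(b), $\liminf\Lambda_{n,T}(\alpha)$ is at least the expression under the supremum in \eqref{eq:Phi}.
\end{proof}

We do not know that $\Phi_\theta$ is differentiable, so the G\"artner--Ellis theorem does not give the full LDP. The next lemma supplies the missing convexity. Let $P_0$ refer to the system with $q_n=0$.

\begin{lemma}\label{lem:super}
For all $T_1,T_2>0$ and $x_1,x_2\in\R$,
\[
P\big(L(T_1+T_2)\ge x_1+x_2\big)\ge P\big(L(T_1)\ge x_1\big)\,P_0\big(R^n(T_2)\ge x_2\big).
\]
\end{lemma}

\begin{proof}
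Let $k^*$ be the least $k\ge q_n$ such that at least $x_1$ of the first $k$ customers renege, and put $t_0=0$. This is a stopping time for the sequence $(t_k,Z_k,V_k)$, and $\{L(T_1)\ge x_1\}=\{k^*<\infty,\ t_{k^*}\le T_1\}$. Condition on the first $k^*$ customers and measure time from $t_{k^*}$. The later customers then see an initially empty system in which each server is unavailable until some given time. It suffices to show that the reneging count $R'$ of such a delayed system is stochastically at least the count $R$ of the system without delays.

Give the two systems the same arrival process $A$, and give the $k$th service the same length in both. Take independent Poisson clocks of rate $\theta$, indexed by $i\ge1$. When clock $i$ rings, one customer reneges in each system that has at least $i$ customers waiting. Almost surely no ring coincides with another event. Let $K$ and $K'$ count the services begun, so that the queue lengths are $A-K-R$ and $A-K'-R'$. We show by induction over event times that $K\ge K'$ and $R\le R'$.

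At a ring, $R\le R'$ could be violated only if $R=R'$ beforehand. But then the delayed queue is at least as long as the other, so no violation occurs. Suppose next that $K'(t)>K(t)=k$ for the first time at $t$. Then $A(t)-k-R(t)>A(t)-K'(t)-R'(t)\ge0$. So the undelayed system has a queue at time $t$, and $n$ of its first $k$ services are in progress. Each of them began no later than the corresponding service in the delayed system, which is therefore also in progress at time $t$. The $(k+1)$th service of the delayed system begins at $t$. That makes $n+1$ simultaneous services, a contradiction.
\end{proof}

\begin{proposition}\label{prop:tail}
The bound \eqref{eq:tail} holds with $I_\theta$ in place of $I$.
\end{proposition}

\begin{proof}
Let $\Smc$ be the set of $(\gamma,b)\in\R_+^2$ such that
$\liminf(nT)^{-1}\log P(\bar L>\gamma-\eps)\ge-b$
for all $\eps>0$ and all admissible sequences $\{q_n\}$. This set is closed, contains $(0,0)$, and is preserved by decreasing $\gamma$ or increasing $b$. By Lemma \ref{lem:Q}, $\bar L$ may be replaced by $R^n(T)/(nT)$ in its definition. So Lemma \ref{lem:super}, with $T_1=pT$ and $T_2=(1-p)T$, shows that $\Smc$ is convex. Thus $\Smc$ is the epigraph of a nondecreasing, lower semicontinuous, convex function $\bar I$ on $\R_+$ with $\bar I(0)=0$.

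Let $\Phi_\theta$ be differentiable at $\alpha>0$, and put $\gamma=\Phi_\theta'(\alpha)$. By Proposition \ref{prop:lim} and Chernoff's bound, $\bar L\to\gamma$ in probability under the measure with density $e^{\alpha L(T)}/Ee^{\alpha L(T)}$. Hence, for every $\eps>0$,
\[
\liminf\frac1{nT}\log P(|\bar L-\gamma|<\eps)\ge\Phi_\theta(\alpha)-\alpha(\gamma+\eps).
\]
It follows that $\bar I(\gamma)\le\alpha\gamma-\Phi_\theta(\alpha)$, and so $\bar I^*(\alpha)\ge\Phi_\theta(\alpha)$. Such $\alpha$ are dense, $\bar I^*$ is nondecreasing and $\Phi_\theta$ is continuous. Therefore $\bar I^*\ge\Phi_\theta$ on $\R_+$. By duality,
$\bar I(\gamma)=\sup_{\alpha\ge0}[\alpha\gamma-\bar I^*(\alpha)]\le I_\theta(\gamma)$ for all $\gamma\ge0$.
\end{proof}

\subsection{Completion of the proofs.}

\noindent\textbf{Proof of Theorem \ref{thm:many}.}
(a) The LDP follows from Lemma \ref{lem:ldp} with $\Phi=\Phi_\theta$. Its hypotheses are supplied by Propositions \ref{prop:Phi}(a),(b), \ref{prop:up} and \ref{prop:tail}, and by \eqref{eq:local}. Monotonicity in $\theta$ follows from Proposition \ref{prop:Phi}(a). By Proposition \ref{prop:lim}, $\Phi_\theta(\alpha)$ satisfies the bound of Proposition \ref{prop:long} with $\bar d=1$. Letting $\theta\to0$, then $\delta\to\infty$, and then $M\to\infty$ shows that $\Phi_\theta\downarrow H^+$ as $\theta\downarrow0$. Exchanging two suprema gives $I_\theta\uparrow I$.

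(b) If $\Phi_\infty=H^+$, apply Lemma \ref{lem:ldp} with $\Phi=H^+$, using Proposition \ref{prop:up}, \eqref{eq:local} and \eqref{eq:tail}. Otherwise, by Proposition \ref{prop:Phi}(a), there are $\alpha>0$ and $\theta<\infty$ with $\Phi_\theta(\alpha)>H^+(\alpha)$. Let $\gamma$ be a subgradient of $\Phi_\theta$ at $\alpha$. Then $\gamma\ge\Phi_\theta(\alpha)/\alpha>\gamma_0$, and
\[
I_\theta(\gamma)=\alpha\gamma-\Phi_\theta(\alpha)<\alpha\gamma-H^+(\alpha)\le I(\gamma).
\]
The remaining assertions follow from (a). \hfill\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:sharp}.}
Since \eqref{eq:cond} and \eqref{eq:cond2} are equivalent, this is Proposition \ref{prop:Phi}(c),(d). \hfill\qed

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:MM}.}
The LDP follows from Theorems \ref{thm:single}--\ref{thm:sharp}. Here $H(\alpha)=\lambda(e^\alpha-1)+\mu(e^{-\alpha}-1)$, whose Legendre transform is the function $C$ in \eqref{eq:C}. If $\lambda<\mu$, then on $\R_+$ the function $H^+$ vanishes up to $\alpha=\log(\mu/\lambda)$, where $H'(\alpha)=\mu-\lambda$. This gives the formula for $I$.

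For $\lambda\ge\mu$ the last statement is \cite[Theorem 2.3]{ABDW1}, so let $\lambda<\mu$, and first take $\gamma>0$. By \cite[Theorem 2.2]{ABDW1}, for fixed $T$ the variables $R^n(T)/(nT)$ satisfy an LDP at speed $n$ with rate function $\gamma\mapsto I^*_{\gamma,T}$. Comparing this with our LDP and using the continuity of $I$, we get $T^{-1}\inf_{\gamma'\ge\gamma}I^*_{\gamma',T}\to I(\gamma)$. Take a path with total reneging at least $\gamma T$, and let it follow the zero-cost fluid dynamics after a time $t$. This does not increase its cost. The resulting total reneging is continuous in $t$, and is at most $x_0$ for $t=0$. So the infimum equals $I^*_{\gamma,T}$ once $\gamma T\ge x_0$. For $\gamma=0$, suppress reneging until the queue has drained. This costs $\theta x_0^2/(2(\mu-\lambda))$ at most, whatever $T$ is. \hfill\qed

\end{document}
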